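\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bM}{\bar{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
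\newcommand{\ZZ}{\mathbb{Z}}

\title{Asymptotics of Silent Wave Equations\\ without Homogeneity or Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider systems of linear wave equations whose speed of propagation decays like $e^{-\mu t}$, as it does near a silent cosmological singularity. For spatially homogeneous and exponentially convergent coefficients, Franco Grisales proved asymptotic estimates of all orders. Under an additional upper bound on the second fundamental form, he also obtained a homeomorphism between initial data and asymptotic data. We obtain both conclusions on an arbitrary closed manifold, without the upper bound, for coefficients that depend on space and need not converge. In place of convergence, we only require that the dichotomy spectrum of the associated ODEs contain no interval of length $\mu$. This holds, for instance, if the coefficients converge uniformly, however slowly. Each order of the expansion costs one derivative, which is optimal.

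The spectral condition is sharp. For every interval of length $\mu$, we construct an equation with spectrum in that interval, whose solutions admit no expansion in terms of finitely many derivatives of asymptotic data. As an application of the positive results, we treat tensor wave equations near Kasner-like singularities without symmetry.
\end{abstract}

\section{Introduction}

The subject of this paper is the asymptotic behavior of solutions to systems of linear wave equations on spacetimes with compact Cauchy surfaces. Time is normalized so that the asymptotic region, whether a big bang or the end of an accelerated expansion, lies at $t=\infty$. The equations are \emph{silent}, in the sense that the speed of propagation decays exponentially. One then expects solutions to be governed by the \emph{model system}, the family of ODEs that remains when all spatial derivatives are deleted.

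Ringstr\"om \cite{Rin20} confirmed this to leading order when the coefficients depend only on time and the model system converges exponentially. In the same setting, Franco Grisales obtained estimates of all orders \cite[Theorem 1.7]{FG}. Assuming also an upper bound on the second fundamental form, he proved that initial data and asymptotic data correspond homeomorphically \cite[Theorem 1.11]{FG}. The proofs rest on separation of variables and on the Jordan form of the limiting system.

Much of the motivation comes from the proposal of Belinski\u{\i}, Khalatnikov and Lifshitz \cite{LK,BKL}, who also used formal expansions in the number of spatial derivatives. The singularities in that proposal are neither homogeneous nor convergent. It is thus natural to ask whether the theorems of \cite{FG} hold for all silent equations with bounded coefficients. We show that homogeneity and the upper bound are superfluous, that convergence cannot simply be dropped, and that there is a weakest condition on the spectrum of the model system which can take its place.

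The closest work on inhomogeneous equations is Ringstr\"om's \cite{Rin21}. For a large class of anisotropic silent backgrounds, he proves energy estimates whose growth rate is independent of the number of derivatives. In the causal future of one observer, he bounds solutions in terms of the flow of the model system. If that system converges exponentially, he also derives and prescribes the leading order asymptotics. Petersen \cite{Pet} obtains complete expansions in such regions for self-similar systems on Kasner-type spacetimes. Li \cite{Li} proves scattering with sharp regularity on Kasner spacetimes, and Sabitbek and Shao \cite{SSh} do so for a class of Fuchsian systems with coefficients depending only on time. For Fuchsian hyperbolic equations whose coefficients are smooth up to the singular hypersurface, complete expansions go back to Tahara \cite{Tah}, and Mandai \cite{Man} showed how to avoid conditions on the characteristic exponents; see also \cite{BL,Vas}. In all these works, the results on asymptotic data require the model system to converge.

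\subsection{Silent equations}

Let $(\bM,h)$ be a closed Riemannian manifold of dimension $d$. The connection $\nabla$, divergences, integrals, $C^k$ norms and Sobolev norms $\|\cdot\|_{(s)}$ all refer to the fixed metric $h$. The letter $s$ denotes a non-negative integer. On $M=[0,\infty)\times\bM$, consider
\begin{equation}\label{pde}
u_{tt}-2Yu_t+Pu+\alpha u_t+Xu+\zeta u=f,\qquad Pu:=-\nabla_i(a^{ij}\nabla_j u),
\end{equation}
where $u,f\in C^\infty(M,\CC^m)$. The coefficients are smooth and depend on both $t$ and $x$. Here $a$ is real, symmetric and positive definite, $Y$ is a real vector field on $\bM$, $X$ is an $m\times m$ matrix of complex vector fields on $\bM$, and $\alpha,\zeta$ are complex $m\times m$ matrices. We write $|\xi|_a^2=a(\xi,\xi)$.

The principal part of \eqref{pde} corresponds to the Lorentzian metric with lapse $1$, shift $Y$ and inverse spatial metric $a+Y\otimes Y$. Conversely, if the slices are spacelike and $\partial_t$ is timelike for a metric $g$ on $M$, then every system with principal part $\Box_g$ is a multiple of one of the form \eqref{pde}. Smooth data on any slice determine a unique smooth solution.

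\begin{definition}
Let $\Omega\subset\bM$ be open and $\lambda\in\RR$. A smooth time dependent field $W$ on $\Omega$ belongs to $\cO_\Omega(\lambda)$ if $e^{-(\lambda+\eps)t}|\nabla^kW|$ is bounded on $[0,\infty)\times Q$ for all $k\ge0$, all $\eps>0$ and all compact $Q\subset\Omega$. We write $\cO(\lambda)=\cO_{\bM}(\lambda)$.
\end{definition}

\begin{definition}\label{def silent}
Let $\mu>0$. Equation \eqref{pde} is \emph{$\mu$-silent} if $a,Y,X,\alpha,\zeta\in\cO(0)$, and if there are a constant $C_0$ and a continuous non-negative $\mathfrak e\in L^1([0,\infty))$ such that
\begin{gather}
|a|\le C_0e^{-2\mu t},\qquad \partial_ta\le(C_0+\mathfrak e)a,\qquad \mathcal L_Ya\ge-C_0a,\label{silence}\\
|Y(\xi)|+\|X(\xi)\|\le C_0|\xi|_a\quad\text{for all }\xi\in T^*\bM,\qquad \|\alpha\|+\|\zeta\|\le C_0.\label{balance}
\end{gather}
\end{definition}

Spatial derivatives of the coefficients may thus grow, as long as they do so subexponentially. If $Y=0$, the last condition in \eqref{silence} is void, and the middle one is the lower bound $\bar k\ge-\frac12(C_0+\mathfrak e)\bar g$ on the second fundamental form. We assume no upper bound on $\bar k$, and nothing about its eigenspaces.

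\begin{remark}\label{included}
The equations of \cite{FG} are posed on a product of a torus and closed manifolds, and their coefficients are parallel for the product metric. In particular $\mathcal L_Ya=0$. By \cite[Lemma 2.2]{FG}, the hypotheses of \cite[Theorem 1.7]{FG} imply weak silence and weak balance. Since rational directions are dense, these two conditions give $\partial_ta\le2(\mathfrak e-\mu)a$ and \eqref{balance}. All those equations are therefore $\mu$-silent.
\end{remark}

With $U=(u,u_t)$ and $\mathbf f=(0,f)$, Equation \eqref{pde} reads
\begin{equation}\label{system}
\partial_tU=AU+D_1U+D_2U+\mathbf f,
\end{equation}
where
\[
A=\begin{pmatrix}0&I\\-\zeta&-\alpha\end{pmatrix},\qquad
D_1=\begin{pmatrix}0&0\\-X&2Y\end{pmatrix},\qquad
D_2=\begin{pmatrix}0&0\\-P&0\end{pmatrix}.
\]
The model system is $\partial_tW=AW$. Its fundamental matrix $\Psi(t,x)$ is defined by $\partial_t\Psi=A\Psi$ and $\Psi(0,x)=I$. Since $A$ need not have a limit, we require a substitute for the real parts of the limiting eigenvalues. We use a local and nonuniform version of the spectrum of Sacker and Sell \cite{SS}; cf.\ \cite{Cop,BV}.

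\begin{definition}\label{def dichotomy}
The model system has a \emph{dichotomy with rate} $\gamma\in\RR$ on an open set $\Omega$ if there are $\sigma>0$ and projections $\Pi(x)$ of $\CC^{2m}$, $x\in\Omega$, such that the Green function
\[
\cG(t,\tau,x):=\begin{cases}\Psi(t,x)\Pi(x)\Psi(\tau,x)^{-1},&t\ge\tau,\\ -\Psi(t,x)(I-\Pi(x))\Psi(\tau,x)^{-1},&t<\tau,\end{cases}
\]
satisfies, for every $\eps>0$,
\begin{equation}\label{dichotomy}
\|\cG(t,\tau,x)\|\le C_\eps e^{\gamma(t-\tau)-\sigma|t-\tau|+\eps\tau},\qquad t,\tau\ge0,\ x\in\Omega .
\end{equation}
No regularity of $\Pi$ is assumed. The \emph{spectrum} $\Sigma(x)$ is the set of $\gamma$ for which no neighborhood of $x$ carries a dichotomy with rate $\gamma$. We denote the supremum and infimum of $\bigcup_x\Sigma(x)$ by $\kappa_+$ and $\kappa_-$.
\end{definition}

Each $\Sigma(x)$ is compact and non-empty, and $|\kappa_\pm|\le\sup\|A\|$. Our only further assumption is that
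\begin{equation}\label{gap}
\text{for every }x\in\bM,\text{ the set }\Sigma(x)\text{ contains no interval of length }\mu.
\end{equation}
By Proposition \ref{spectra} below, each $\Sigma(x)$ is finite if $\alpha$ and $\zeta$ converge uniformly. No rate is needed, and the limiting eigenvalues may cross, resonate or change Jordan type as $x$ varies. The spectra are also finite for asymptotically periodic systems, and for spatially homogeneous systems that are Lyapunov regular. Moreover, \eqref{gap} persists if arbitrary small oscillations are added to a convergent system.

\subsection{Results}

For $\kappa\in\RR$, set $\|f\|_{\kappa,s}:=\int_0^\infty e^{-\kappa t}\|f(t)\|_{(s)}\,dt$. Constants $C$ may depend on the coefficients and on the parameters in an estimate, but not on time, the solution, the data or $f$.

\begin{theorem}\label{main1}
Let \eqref{pde} be $\mu$-silent and assume \eqref{gap}. Fix $\kappa\ge\kappa_+$, and consider $f$ with $\|f\|_{\kappa,s}<\infty$ for all $s$. Then there are a number $\omega>0$, an integer $\ell$, and functions $U_k=U_k[V,f]$, $k\ge0$, depending linearly on $(V,f)$ for $V\in C^\infty(\bM,\CC^{2m})$, with the following properties.
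\begin{enumerate}
\item[(a)] With $U_{-1}=0$,
\begin{equation}\label{recursion}
\begin{split}
U_0(t)&=\Psi(t)V+\int_0^t\Psi(t)\Psi(\tau)^{-1}\mathbf f(\tau)\,d\tau,\\
(\partial_t-A)U_k&=D_1U_{k-1}+D_2U_{k-2},\qquad k\ge1 .
\end{split}
\end{equation}
Moreover, $U_k\in\cO(\kappa+\omega-k\mu)$, and $V\mapsto U_k[V,0](t)$ is a differential operator of order at most $k$.
\item[(b)] For every smooth solution of \eqref{pde} there is a unique $V\in C^\infty(\bM,\CC^{2m})$ such that the sums $F_n:=U_0+\dots+U_{n-1}$ satisfy
\begin{equation}\label{main estimate}
\|U(t)-F_n(t)\|_{(s)}\le Ce^{(\kappa+\omega-n\mu)t}\big(\|U(0)\|_{(s+n+\ell)}+\|f\|_{\kappa,s+n+\ell}\big)
\end{equation}
for all $n\ge1$, all $s$ and all $t\ge0$.
\end{enumerate}
If every $\Sigma(x)$ is finite, then $\omega>0$ can be taken arbitrarily small.
\end{theorem}

We call $V$ the \emph{asymptotic data} of $u$. The next result says that they can be prescribed freely, and that $u$ follows the model solution $\Psi V$ even where the latter is far smaller than a generic solution. By linearity, it is enough to consider $f=0$.

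\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, let $f=0$. Then there is a linear isomorphism $\Phi_\infty$ of $C^\infty(\bM,\CC^{2m})$ such that the solution with $U(0)=\Phi_\infty V$ has asymptotic data $V$, and
\[
\|\Phi_\infty V\|_{(s)}+\|\Phi_\infty^{-1}V\|_{(s)}\le C\|V\|_{(s+\ell)}.
\]
For every open $\Omega\subset\bM$ and every $\lambda\in\RR$, this solution satisfies
\begin{equation}\label{equivalence}
U\in\cO_\Omega(\lambda)\iff\Psi V\in\cO_\Omega(\lambda).
\end{equation}
If these conditions hold, then $U-\Psi V\in\cO_\Omega(\lambda')$ for some $\lambda'<\lambda$, and $U-F_n\in\cO_\Omega(\lambda+\omega-n\mu)$ for all $n\ge1$.
\end{theorem}

\begin{remark}
The estimate is an improvement also in the setting of \cite{FG}. There, each order gains $e^{-\beta_{\rm rem}t}$, where $\beta_{\rm rem}$ is the minimum of $\mu$ and the rate of convergence, and costs two derivatives. Here it gains $e^{-\mu t}$ and costs one derivative, which is optimal by Example \ref{bessel}. The factor $e^{\omega t}$ replaces a power of $t$ in \cite{FG}. It is absorbed by one more term of the expansion, and Example \ref{crossing} shows that it is unavoidable when the eigenvalues depend on $x$. We do not claim that $\ell$ is optimal; see Remark \ref{explicit} for a bound. The maps $U_k$ involve auxiliary choices, such as a partition of unity, which are made once for the equation.
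\end{remark}

The upper bound on $\bar k$ can also be removed without changing the notion of asymptotic data used in \cite{FG}.

\begin{corollary}\label{cor}
Theorem 1.11 of \cite{FG} holds, for non-negative integers $s$, without the hypothesis $\bar k\le(\mu_++\mathfrak e_+)\bar g$.
\end{corollary}

We turn to the necessity of \eqref{gap}. Fix $x\in\bM$ and $\lambda\in\RR$, and let $f=0$. By Theorem \ref{main1}, the function $t\mapsto U(t,x)$ is determined modulo $O(e^{\lambda t})$ by finitely many derivatives of $V$ at $x$. These functions therefore span a finite dimensional space modulo $O(e^{\lambda t})$. The same would follow from any expansion to this accuracy in finitely many derivatives of finitely many functions on $\bM$, however they are defined.

\begin{theorem}\label{main3}
Let $\mu>0$ and $\lambda\in\RR$. There is a $\mu$-silent equation on $\bM=S^1$ with $m=2$, $a=e^{-2\mu t}$, $Y=0$, $f=0$ and real coefficients depending only on $t$, such that $\Sigma(x)\subset[\lambda,\lambda+\mu]$ and the following holds. For every $x$, the functions $t\mapsto U(t,x)$, as $u$ ranges over the smooth solutions, span an infinite dimensional space modulo $O(e^{\lambda t})$.

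Consequently, given $\mathcal S\subset\RR$, the conclusions of Theorem \ref{main1} hold for all $\mu$-silent equations with spectra contained in $\mathcal S$ if and only if $\mathcal S$ contains no closed interval of length $\mu$.
\end{theorem}

This equation satisfies every hypothesis of \cite[Theorems 1.7 and 1.11]{FG} except convergence. The theorem shows that \eqref{gap} is optimal among conditions on the spectrum; it does not assert that \eqref{gap} is necessary for each individual equation. The exponential decay of $a$ cannot be weakened either, even for constant $A$; see Proposition \ref{exponential}.

\subsection{Outline}

In Section \ref{sec energy}, we prove energy estimates in both time directions for all $\mu$-silent equations. In Section \ref{sec ode}, we construct local right inverses of $\partial_t-A$. Condition \eqref{gap} enters only there, and ensures that they lose less decay than $D_1$ gains. Section \ref{sec pde} contains the proofs of Theorems \ref{main1} and \ref{main2} and of Corollary \ref{cor}. Theorem \ref{main3} is proved in Section \ref{sec sharp}, and Section \ref{sec kasner} gives the application to Kasner-like singularities.

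\section{Energy estimates for silent equations}\label{sec energy}

Throughout this section \eqref{pde} is $\mu$-silent, but \eqref{gap} is not assumed. The interpolation inequality $\|W\|_{C^k}\le C\|W\|_{C^0}^{1-k/l}\|W\|_{C^l}^{k/l}$, with $l$ large, shows that
\begin{equation}\label{decay}
a\in\cO(-2\mu),\qquad X,Y\in\cO(-\mu).
\end{equation}
Our goal is the following result. It is essential that $K$ does not depend on $s$.

\begin{proposition}\label{energy}
There is a $K\ge\sup\|A\|$ such that, for all $s$, all $\eps>0$ and $0\le t\le T$, smooth solutions of \eqref{pde} satisfy
\begin{align}
\|U(t)\|_{(s)}&\le Ce^{(K+\eps)t}\|U(0)\|_{(s+1)}\qquad\text{if }f=0,\label{forward}\\
e^{Kt}\|U(t)\|_{(s)}&\le C\Big(e^{(K+\eps)T}\|U(T)\|_{(s+1)}+\int_t^Te^{(K+\eps)\tau}\|f(\tau)\|_{(s+1)}\,d\tau\Big).\label{backward}
\end{align}
\end{proposition}

We adapt two ideas from Oleinik's work on weakly hyperbolic equations \cite{Ole}. The positivity of $a$ is enough to control commutators, and an energy one derivative below the usual one reverses the sign with which $\partial_ta$ appears.

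\subsection{Commutators}

Fix real vector fields $Z_1,\dots,Z_L$ and one-forms $\eta^1,\dots,\eta^L$ on $\bM$ such that $dw=\sum_k(Z_kw)\eta^k$ for all functions $w$. The next proof begins with the classical Lipschitz bound for the square root of a non-negative matrix; cf.\ \cite{PS}.

\begin{lemma}\label{commutator}
Let $Z$ be one of the $Z_j$. Then $[Z,P]=\sum_k(B_k+r_k)Z_k$, where the vector fields $B_k$ and the functions $r_k$ satisfy
\[
|B_k(\xi)|\le C\|a(t)\|_{C^2}^{1/2}|\xi|_a,\qquad |\diver B_k|+|r_k|\le C\|a(t)\|_{C^2}.
\]
\end{lemma}

\begin{proof}
Use $h$ to view $a$ as an endomorphism, and let $b=a^{1/2}$, which is smooth. We claim that
\begin{equation}\label{root}
|\nabla b|^2+|(\nabla^2b)\,b|\le C\|a\|_{C^2}.
\end{equation}
If $\xi$ is parallel along a unit speed geodesic, then $\phi=a(\xi,\xi)$ is a non-negative function on $\RR$, so $|\phi'|^2\le2\phi\sup|\phi''|$. Hence $|(\nabla a)(\xi,\xi)|\le C\|a\|_{C^2}^{1/2}|\xi||\xi|_a$. At a given point, take an orthonormal eigenbasis $e_i$ of $b$ with eigenvalues $b_i>0$. The choices $\xi=e_i\pm e_j$ give $|(\nabla a)_{ij}|\le C\|a\|_{C^2}^{1/2}(b_i+b_j)$. Differentiating $b^2=a$ yields
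\begin{align*}
(b_i+b_j)(\nabla_vb)_{ij}&=(\nabla_va)_{ij},\\
(b_i+b_j)(\nabla^2_{v,w}b)_{ij}&=(\nabla^2_{v,w}a-\nabla_vb\,\nabla_wb-\nabla_wb\,\nabla_vb)_{ij}.
\end{align*}
Since $((\nabla^2b)b)_{ij}=b_j(\nabla^2b)_{ij}$, this proves \eqref{root}.

Set $c=(\nabla_Zb)b-(\nabla Z)a$. Then $\mathcal L_Za=c+c^T$, and \eqref{root} gives $|c\,\xi|\le C\|a\|_{C^2}^{1/2}|\xi|_a$ and $|c|+|\nabla c|\le C\|a\|_{C^2}$. Up to a vector field of size $C\|a\|_{C^2}$ applied to $w$, the function $[Z,P]w$ equals
\[
-(\mathcal L_Za)^{ij}\nabla_j\nabla_iw=-2c^{ij}\nabla_j\Big(\sum_k\eta^k_iZ_kw\Big).
\]
The lemma follows with $B_k^j=-2\eta_i^kc^{ij}$.
\end{proof}

\subsection{Forward and backward estimates}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\bM)$. At each time, define the mutually dual norms
\[
\|w\|_\pm^2:=\langle(1+P)^{\pm1}w,w\rangle .
\]
Since $a$ is bounded, $\|w\|\le\|w\|_+\le C\|w\|_{(1)}$ and $C^{-1}\|w\|_{(-1)}\le\|w\|_-\le\|w\|$. We use the energies
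\[
\cE_+[w]:=(\|w\|_+^2+\|w_t\|^2)^{1/2},\qquad \cE_-[w]:=(\|w\|^2+\|w_t\|_-^2)^{1/2}.
\]

\begin{lemma}\label{basic}
Let $\cP=\partial_t^2-2Y\partial_t+1+P$. For smooth $w$,
\[
\frac{d}{dt}\cE_+^2\le(C+\mathfrak e)\cE_+^2+2\|\cP w\|\,\cE_+,\qquad
-\frac{d}{dt}\cE_-^2\le(C+\mathfrak e)\cE_-^2+2\|\cP w\|_-\,\cE_- .
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{silence}, \eqref{decay} and
\[
\frac{d}{dt}\cE_+^2=2\re\langle\cP w,w_t\rangle-2\int(\diver Y)|w_t|^2+\int(\partial_ta)(dw,d\bar w).
\]
For the second, let $v=(1+P)^{-1}w_t$, so that $\|v\|_+=\|w_t\|_-$. Since $\langle(1+P)w,v\rangle=\langle w,w_t\rangle$,
\[
\frac{d}{dt}\cE_-^2=2\re\langle\cP w,v\rangle+4\re\langle Yw_t,v\rangle-\int(\partial_ta)(dv,d\bar v).
\]
Now $\langle Yw_t,v\rangle=-\langle(1+P)v,Yv+(\diver Y)v\rangle$, and
\[
2\re\langle(1+P)v,Yv\rangle=-\int(\diver Y)\big(|v|^2+a(dv,d\bar v)\big)-\int(\mathcal L_Ya)(dv,d\bar v).
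\]
As $\|(\diver Y)v\|_+\le C\|v\|_+$, we obtain
\[
-\frac{d}{dt}\cE_-^2\le2\|\cP w\|_-\|v\|_++C\|v\|_+^2+\int(\partial_ta-2\mathcal L_Ya)(dv,d\bar v).
\]
It remains to apply \eqref{silence}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Consider an operator $R=R^0\partial_t+B+R^1$, where $R^0,R^1$ are matrices and $B$ is a matrix of vector fields on $\bM$. At each time, let
\[
[R]:=\sup_{\bM}\Big(\|R^0\|+|dR^0|_a+\|R^1\|+\|\diver B\|+\sup_{\xi\ne0}\frac{\|B(\xi)\|}{|\xi|_a}\Big).
\]
With $C$ depending only on $d$ and $m$, we have
\begin{equation}\label{lower order}
\|Rw\|\le C[R]\,\cE_+[w],\qquad\|Rw\|_-\le C[R]\,\cE_-[w].
\end{equation}
The first bound is immediate. The second follows by duality, because $\|(R^0)^*v\|_+$ and $\|B^*v\|$ are at most $C[R]\|v\|_+$.

Equation \eqref{pde} is $\cP u+Ru=f$ with $R=\alpha\partial_t+X+\zeta-1$, and $[R]$ is bounded by \eqref{balance} and \eqref{decay}. Let $Z^I=Z_{i_1}\cdots Z_{i_s}$. We claim that
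\begin{equation}\label{commuted}
(\cP+R)Z^Iu=Z^If+\sum_{|J|\le s}R_{IJ}Z^Ju,\qquad
[R_{IJ}]\le\begin{cases}C_se^{-\mu t/2},&|J|=s,\\ C_{s,\eps}e^{\eps t},&|J|<s.\end{cases}
\end{equation}
Indeed, $[Z^I,\alpha]$ and $[Z^I,\zeta]$ have order at most $s-1$ and coefficients in $\cO(0)$. The operators $[Z^I,X]$ and $[Z^I,Y]$ have order at most $s$ and coefficients in $\cO(-\mu)$. Finally,
\[
[Z^I,P]-\sum_{p=1}^s[Z_{i_p},P]\,Z_{i_1}\cdots Z_{i_{p-1}}Z_{i_{p+1}}\cdots Z_{i_s}
\]
has order at most $s$ and coefficients in $\cO(-2\mu)$, and Lemma \ref{commutator} applies to each term of the sum. This proves \eqref{commuted}.

Let $\cE_{\pm,s}^2=\sum_{|I|=s}\cE_\pm[Z^Iu]^2$. Lemma \ref{basic}, \eqref{lower order} and \eqref{commuted} give, for almost all $t$,
\[
\pm\frac{d}{dt}\cE_{\pm,s}\le(K+\mathfrak e+C_se^{-\mu t/2})\cE_{\pm,s}+C_{s,\eps}e^{\eps t}\sum_{r<s}\cE_{\pm,r}+C_s\|f\|_{(s)}.
\]
Here $K$ depends only on $\sup_t[R]$ and the constant in Lemma \ref{basic}, and we may increase it so that $K\ge\sup\|A\|$. Since $\mathfrak e+C_se^{-\mu t/2}$ is integrable, Gr\"onwall's inequality and induction on $s$ yield, for every $\eps>0$,
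\begin{align*}
\cE_{+,s}(t)&\le Ce^{(K+\eps)t}\sum_{r\le s}\cE_{+,r}(0)\qquad\text{if }f=0,\\
e^{Kt}\cE_{-,s}(t)&\le C\Big(e^{(K+\eps)T}\sum_{r\le s}\cE_{-,r}(T)+\int_t^Te^{(K+\eps)\tau}\|f(\tau)\|_{(s)}\,d\tau\Big).
\end{align*}
In the inductive step one uses the previous estimates with $\eps/2$ and, in the second line, Fubini's theorem. Both $\sum_{r\le s}\cE_{+,r}$ and $\sum_{r\le s+1}\cE_{-,r}$ lie between $C^{-1}\|U\|_{(s)}$ and $C\|U\|_{(s+1)}$. For the latter sum, this uses $\|w\|\le C(\|w\|_{(-1)}+\sum_k\|Z_kw\|_{(-1)})$. The proposition follows.
\end{proof}

\begin{lemma}\label{from infinity}
Let $\lambda<-K$ and $f\in\cO(\lambda)$. Then \eqref{pde} has exactly one solution with $U\in\cO(\lambda)$, and for all small $\eps>0$ it satisfies
\[
\|U(t)\|_{(s)}\le Ce^{-Kt}\int_t^\infty e^{(K+\eps)\tau}\|f(\tau)\|_{(s+1)}\,d\tau .
\]
\end{lemma}

\begin{proof}
Uniqueness follows by letting $T\to\infty$ in \eqref{backward}. Let $U^T$ be the solution with $U^T(T)=0$. By \eqref{backward}, it satisfies the stated bound on $[0,T]$. In particular, $\|U^{T'}(T)\|_{(s+1)}\le Ce^{(\lambda+2\eps)T}$ for $T'>T$. Applying \eqref{backward} to $U^{T'}-U^T$, we get $\|(U^{T'}-U^T)(t)\|_{(s)}\le Ce^{(K+\lambda+3\eps)T}$ on $[0,T]$. Hence $U^T$ converges in every Sobolev norm, locally uniformly in time, and the limit is the desired solution.
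\end{proof}

\section{ODE analysis}\label{sec ode}

We now study the model system, using only that $A\in\cO(0)$ and $\|A\|\le K$.

\subsection{Dichotomies and Green operators}

For $\gamma\in\RR$, let $E_\gamma(x)$ be the space of $v\in\CC^{2m}$ such that $\Psi(t,x)v=O(e^{(\gamma+\eps)t})$ for all $\eps>0$. These spaces increase with $\gamma$.

\begin{lemma}\label{range}
In a dichotomy with rate $\gamma$, the range of $\Pi(x)$ is $E_\gamma(x)$. Each $\Sigma(x)$ is a non-empty compact subset of $[-K,K]$. Moreover, $E_\gamma(x)=\CC^{2m}$ for $\gamma\ge\kappa_+$, and $E_\gamma(x)=\{0\}$ for $\gamma<\kappa_-$.
\end{lemma}

\begin{proof}
The range is contained in $E_\gamma$, since $\Psi(t)\Pi=\cG(t,0)$. Conversely, if $v\in E_\gamma$, then $(I-\Pi)v=-\cG(0,\tau)\Psi(\tau)v\to0$ as $\tau\to\infty$. The same projections give a dichotomy for all rates close to $\gamma$. Thus $\Sigma(x)$ is closed, and $\gamma\mapsto E_\gamma(x)$ is locally constant on its complement. For $\gamma>\sup\|A\|$ there is a dichotomy on $\bM$ with $\Pi=I$, and for $\gamma<-\sup\|A\|$ there is one with $\Pi=0$. The remaining assertions follow; for $\gamma=\kappa_+$, note that $E_\gamma=\bigcap_{\gamma'>\gamma}E_{\gamma'}$.
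\end{proof}

Although the definition of $\Sigma$ involves no spatial derivatives, it controls all of them.

\begin{lemma}\label{smooth}
Let $\gamma\notin\Sigma(x_0)$. On some neighborhood $\Omega$ of $x_0$ there is a dichotomy with rate $\gamma$ and smooth projections, such that for some $\sigma>0$ and all $k\ge0$ and $\eps>0$,
\begin{equation}\label{green}
|\nabla^k\cG(t,\tau,x)|\le C_{k,\eps}e^{\gamma(t-\tau)-\sigma|t-\tau|+\eps\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $A$ by $A-\gamma$, assume that $\gamma=0$. We work in a small coordinate ball on which \eqref{dichotomy} holds, and indicate the spatial point by a subscript. Then $\|A_x(t)-A_y(t)\|\le C_\eps e^{\eps t}|x-y|$. Suppose that $w$ is continuous and piecewise $C^1$, and that $w$ and $H=\dot w-A_xw$ are bounded. Then
\begin{equation}\label{representation}
w(t)=\Psi_x(t)\Pi_xw(0)+\int_0^\infty\cG_x(t,r)H(r)\,dr .
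\end{equation}
Indeed, the difference of $w$ and the integral solves the model system and grows subexponentially. Its initial value therefore lies in the range of $\Pi_x$, while that of the integral lies in the kernel.

We first arrange for the kernel of $\Pi_x$ to be independent of $x$. Applying \eqref{representation} at $t=0$ to $w=\Psi_y\Pi_y$ gives $\|(I-\Pi_x)\Pi_y\|\le C|x-y|$. Use this for the pairs $(x,x_0)$ and $(x_0,x)$. After shrinking the ball, we see that $\Pi_{x_0}$ maps $E_0(x)$ isomorphically onto $E_0(x_0)$, with uniformly bounded inverse. The projections $\Pi'_x$ onto $E_0(x)$ along $\ker\Pi_{x_0}$ are thus uniformly bounded. Since $\Pi'-\Pi=\Pi\,\Pi'(I-\Pi)$, replacing $\Pi$ by $\Pi'$ changes $\cG$ by
\[
\Psi(t)\Pi\cdot\Pi'\cdot(I-\Pi)\Psi(\tau)^{-1}=O(e^{-\sigma t-\sigma\tau+\eps\tau}),
\]
and so preserves \eqref{dichotomy}. We make this replacement.

For fixed $\tau$, the function $w=\cG_x(\cdot,\tau)-\cG_y(\cdot,\tau)$ is continuous, because the jumps cancel. It satisfies $\Pi_xw(0)=0$, because the kernels agree. By \eqref{representation},
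\begin{equation}\label{resolvent}
\cG_x(t,\tau)-\cG_y(t,\tau)=\int_0^\infty\cG_x(t,r)\,(A_x-A_y)(r)\,\cG_y(r,\tau)\,dr .
\end{equation}
Call a kernel \emph{good} if, for all $\eps>0$, it is $O(e^{-(\sigma-\eps)|t-\tau|+\eps\tau})$ uniformly in $x$. If $k_1$ and $k_2$ are good and $b$ grows subexponentially, then $\int_0^\infty|k_1(t,r)||b(r)||k_2(r,\tau)|\,dr$ is good, since $r\le\tau+|r-\tau|$. Hence \eqref{resolvent} shows that $\cG$ is continuous in $x$. By dominated convergence it is $C^1$ in $x$, with
\[
\partial_i\cG_x(t,\tau)=\int_0^\infty\cG_x(t,r)\,\partial_iA_x(r)\,\cG_x(r,\tau)\,dr .
\]
Differentiating this identity repeatedly, we find that all spatial derivatives of $\cG$ exist and are good. This gives \eqref{green} with $\sigma$ halved, and $\Pi=\cG(0,0,\cdot)$ is smooth.
\end{proof}

For such a dichotomy, $\Psi\Pi\in\cO_\Omega(\gamma)$, and the \emph{Green operator}
\[
(GH)(t,x):=\int_0^\infty\cG(t,\tau,x)H(\tau,x)\,d\tau
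\]
is a right inverse of $\partial_t-A$ on $\cO_\Omega(\gamma)$. It acts at each $x$ separately. If $H$ is supported over a fixed compact subset of $\Omega$ and $0<2\eps<\sigma$, then \eqref{green} gives
\begin{equation}\label{G bound}
\sup_te^{-(\gamma+2\eps)t}\|GH(t)\|_{(s)}\le C\sup_te^{-(\gamma+\eps)t}\|H(t)\|_{(s)}.
\end{equation}
If $\gamma\notin[\kappa_-,\kappa_+]$, then $\Pi$ is $0$ or $I$, and by compactness \eqref{green} holds on all of $\bM$. In particular,
\begin{equation}\label{flow}
|\nabla^k(\Psi(t)\Psi(\tau)^{-1})|\le C_{k,\eps}e^{\kappa_+(t-\tau)+\eps t},\qquad t\ge\tau .
\end{equation}

\subsection{Choosing the rates}

\begin{lemma}\label{rates}
Assume \eqref{gap}. There are a finite open cover $\{\Omega_i\}$ of $\bM$ and closed discrete sets $\Gamma_i\subset\RR$ such that:
\begin{enumerate}
\item[(a)] the conclusion of Lemma \ref{smooth} holds on $\Omega_i$ for every $\gamma\in\Gamma_i$;
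\item[(b)] $\Gamma_i$ meets every interval $[\lambda,\lambda+\mu)$;
\item[(c)] $\gamma-\mu\in\Gamma_i$ for all but finitely many $\gamma\in\Gamma_i$.
\end{enumerate}
If every $\Sigma(x)$ is finite and $N$ is a positive integer, the $\Gamma_i$ can be taken to be translates of $(\mu/N)\ZZ$.
\end{lemma}

\begin{proof}
Fix $x$. By \eqref{gap}, the open intervals $(\gamma-\mu,\gamma)$ with $\gamma\notin\Sigma(x)$ cover $\RR$. Choose finitely many that cover $[-K-\mu,K+\mu]$. Let $\Gamma$ consist of their right endpoints and the points of $\mu\ZZ\setminus[-K,K]$. Then (b) and (c) hold. If $\Sigma(x)$ is finite, we may instead take a translate of $(\mu/N)\ZZ$ that avoids it. Only the finitely many rates in $\Gamma\cap[-K,K]$ restrict the neighborhood of $x$ on which (a) holds. Now use the compactness of $\bM$.
\end{proof}

Fix such a cover and a partition of unity $\chi_i\in C_c^\infty(\Omega_i)$. For $\gamma\in\Gamma_i$, denote the projection and the Green operator by $\Pi_{i,\gamma}$ and $G_{i,\gamma}$. Define
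\[
\lceil\lambda\rceil_i:=\min\{\gamma\in\Gamma_i:\gamma\ge\lambda\},\qquad
\nu_i(\lambda):=\big\lceil\lceil\lambda\rceil_i-\mu\big\rceil_i,\qquad \nu:=\max_i\nu_i .
\]
These functions are non-decreasing. Below, powers denote iterates.

\begin{lemma}\label{nu}
For all $\lambda\in\RR$,
\begin{equation}\label{nu bounds}
\lambda-\mu\le\nu_i(\lambda)\le\nu(\lambda)<\lambda,\qquad \nu_i^k(\lambda)\le\nu^k(\lambda),\qquad\lim_{k\to\infty}\nu^k(\lambda)=-\infty .
\end{equation}
There is an $\omega>0$ such that $\nu_i^k(\lambda)\le\lambda+\omega/2-k\mu$ for all $i$, $k$ and $\lambda$. If the $\Gamma_i$ are translates of $(\mu/N)\ZZ$, one can take $\omega=2\mu/N$.
\end{lemma}

\begin{proof}
By (b), $\lceil y\rceil_i<y+\mu$ for all $y$. So $\nu_i(\lambda)$ is an element of $\Gamma_i$ below $\lceil\lambda\rceil_i$, and hence below $\lambda$. For $k\ge1$, the sequence $\nu^k(\lambda)$ decreases strictly within the closed discrete set $\bigcup_i\Gamma_i$, so it tends to $-\infty$. The rest of \eqref{nu bounds} follows from the definitions and monotonicity. Next, $\nu_i^k(\lambda)=\nu_i^k(\lceil\lambda\rceil_i)$ for $k\ge1$. By (c), $\nu_i(\gamma)=\gamma-\mu$ for all but finitely many $\gamma\in\Gamma_i$, and an orbit visits each exception at most once. This gives $\omega$. In the last case there are no exceptions, and $\lceil\lambda\rceil_i<\lambda+\mu/N$.
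\end{proof}

\subsection{Convergent, periodic and regular systems}

\begin{proposition}\label{spectra}
Let $A_\infty(t,x)$ be continuous and periodic in $t$, for instance independent of $t$. Set $\delta=\limsup_{t\to\infty}\sup_x\|A-A_\infty\|$.
\begin{enumerate}
\item[(a)] If $\delta=0$, every element of $\Sigma(x)$ is the real part of a Floquet exponent of $A_\infty(\cdot,x)$. If $A_\infty$ is independent of $t$, these exponents are its eigenvalues.
\item[(b)] If $\delta$ is small enough, depending only on $A_\infty$ and $\mu$, then \eqref{gap} holds.
\item[(c)] Suppose instead that $A$ is independent of $x$ and Lyapunov regular. That is, there are a basis $v_j$, with dual basis $v_j^*$, and numbers $\lambda_j$ such that $\Psi v_j\in\cO(\lambda_j)$ and $v_j^*\Psi^{-1}\in\cO(-\lambda_j)$. Then $\Sigma(x)\subset\{\lambda_1,\dots,\lambda_{2m}\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
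We use the roughness theorem \cite[Lecture 4, Proposition 1]{Cop}. It says that if $\dot v=B(t)v$ has a Green function on $[T,\infty)$ bounded by $C_1e^{-\sigma|t-\tau|}$ with $C_1\ge1$, and $\sup\|B'-B\|<\sigma/(4C_1^2)$, then $\dot v=B'(t)v$ has one bounded by $\frac52C_1^2e^{-\sigma|t-\tau|/2}$.

Suppose $\gamma$ is not the real part of a Floquet exponent at $x_0$. Then $B=A_\infty(\cdot,x_0)-\gamma$ satisfies the hypothesis, with constants independent of $T$. So there are $\delta_0>0$ and a neighborhood $\Omega$ of $x_0$, depending only on $A_\infty$, $x_0$ and $\gamma$, such that for $\delta<\delta_0$ the theorem applies to $B'=A(\cdot,x)-\gamma$ for all $x\in\Omega$ and some $T$. Since $A$ is bounded, the resulting dichotomy extends to $[0,\infty)$. This proves (a). For $\delta\le1$, all spectra lie in a fixed compact interval. For each $x_0$, choose finitely many rates as above that meet every subinterval of length $\mu$. Then (b) follows from the compactness of $\bM$.

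For (c), let $\gamma\notin\{\lambda_j\}$ and take $\Pi=\sum_{\lambda_j<\gamma}v_jv_j^*$. Then \eqref{dichotomy} follows from the bound $\|\Psi(t)v_jv_j^*\Psi(\tau)^{-1}\|\le C_\eps e^{\lambda_j(t-\tau)+\eps|t-\tau|+2\eps\tau}$.
\end{proof}

By Oseledets' theorem \cite{Ose}, case (c) occurs almost surely when $A(t)$ is a bounded function evaluated along the orbits of a probability preserving flow.

\section{Asymptotic analysis of silent equations}\label{sec pde}

We now make the assumptions of Theorem \ref{main1}, and take $\omega$ from Lemma \ref{nu}. Besides the results above, we only use that $D_j$ has order at most $j$, that its coefficients lie in $\cO(-j\mu)$, and that its first $m$ rows vanish. Set
\[
\cN_s:=\|V\|_{(s)}+\|f\|_{\kappa,s}.
\]

\subsection{Asymptotic expansions}

We split $V$ locally according to growth rate, and solve \eqref{recursion} for each piece with Green operators suited to its size. For $\gamma\in\Gamma_i$, let $\gamma'$ be the preceding element of $\Gamma_i$, and set $\pi_{i,\gamma}=\Pi_{i,\gamma}-\Pi_{i,\gamma'}$. By Lemma \ref{range}, only finitely many of these matrices are non-zero, and for $x\in\Omega_i$,
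\begin{equation}\label{pi}
\sum_{\gamma\in\Gamma_i}\pi_{i,\gamma}=I,\qquad\pi_{i,\gamma}=\Pi_{i,\gamma}\pi_{i,\gamma},\qquad
\pi_{i,\gamma}(x)E_\lambda(x)=\{0\}\quad\text{if }\gamma>\lceil\lambda\rceil_i .
\end{equation}
In particular, $\pi_{i,\gamma}=0$ for $\gamma>\lceil\kappa\rceil_i$. Let $U_{-1}^{i,\gamma}=0$ and $U_0^{i,\gamma}=\chi_i\Psi\pi_{i,\gamma}V$, except that for $\gamma=\lceil\kappa\rceil_i$ we add $\chi_i$ times the integral in \eqref{recursion}. Define
\begin{equation}\label{construction}
U_k^{i,\gamma}:=G_{i,\nu_i^k(\gamma)}\big(D_1U_{k-1}^{i,\gamma}+D_2U_{k-2}^{i,\gamma}\big)\quad(k\ge1),\qquad
U_k[V,f]:=\sum_{i,\gamma}U_k^{i,\gamma}.
\end{equation}
We abbreviate $U_k[V,0]$ to $U_k[V]$, and similarly for $F_n$.

\begin{lemma}\label{terms}
The $U_k$ are well defined and satisfy part (a) of Theorem \ref{main1}. For all $\eps>0$,
\begin{equation}\label{Uk bound}
\|U_k(t)\|_{(s)}\le Ce^{(\kappa+\omega/2-k\mu+\eps)t}\cN_{s+k}.
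\end{equation}
If $\Psi V\in\cO_\Omega(\lambda)$, then
\begin{equation}\label{triangular}
U_k[V]\in\cO_\Omega(\nu^k(\lambda))\cap\cO_\Omega(\lambda+\omega-k\mu)\qquad\text{for all }k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $U_k^{i,\gamma}$ is supported over $\supp\chi_i$ and that, for all $\eps>0$,
\begin{equation}\label{piece}
\|U_k^{i,\gamma}(t)\|_{(s)}\le Ce^{(\nu_i^k(\gamma)+\eps)t}\cN_{s+k}.
\end{equation}
For $k=0$, this follows from \eqref{pi}, \eqref{flow} and $\Psi\Pi_{i,\gamma}\in\cO_{\Omega_i}(\gamma)$. The operator $D_j$ costs $j$ derivatives and gains $j\mu$ in the exponent, and $\nu_i^{k-j}(\gamma)-j\mu\le\nu_i^k(\gamma)$ by \eqref{nu bounds}. So the inductive step follows from \eqref{G bound}. For $f=0$, the same induction shows that $U_k^{i,\gamma}=\sum_{j\le k}c_j(t,x)\nabla^jV$ with $c_j\in\cO(\nu_i^k(\gamma))$, because the Green operators act only on the coefficients $c_j$.

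Summing over $i$ and $\gamma$ gives \eqref{recursion}. Only $\gamma\le\lceil\kappa\rceil_i$ contribute, and for these $\nu_i^k(\gamma)\le\nu_i^k(\kappa)$ if $k\ge1$. Thus \eqref{Uk bound} follows from Lemma \ref{nu} for $k\ge1$, and from \eqref{flow} for $k=0$.

If $f=0$ and $\Psi V\in\cO_\Omega(\lambda)$, then $V(x)\in E_\lambda(x)$ for $x\in\Omega$. By \eqref{pi}, all $U_k^{i,\gamma}$ with $\gamma>\lceil\lambda\rceil_i$ vanish over $\Omega$. For the remaining $\gamma$ and $k\ge1$, we have $\nu_i^k(\gamma)\le\nu_i^k(\lambda)$. Now \eqref{triangular} follows from \eqref{piece} and Lemma \ref{nu}.
\end{proof}

\subsection{Specifying asymptotic data}

Let $n_0$ be the least positive integer with $\kappa+\omega-n_0\mu<-K$, and set $F_0=0$.

\begin{lemma}\label{specify}
Given $V$ and $f$, there is a unique solution $U=\mathcal U[V,f]$ of \eqref{system} such that $U-F_n\in\cO(\kappa+\omega-n\mu)$ for all $n\ge0$. It depends linearly on $(V,f)$, and
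\begin{equation}\label{remainder}
\|U(t)-F_n(t)\|_{(s)}\le Ce^{(\kappa+\omega-n\mu)t}\cN_{s+\max\{n,n_0\}+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge n_0$. By \eqref{recursion},
\[
(\partial_t-A-D_1-D_2)F_n=\mathbf f-(D_1U_{n-1}+D_2U_{n-2}+D_2U_{n-1}).
\]
The last bracket has the form $(0,r_n)$, and \eqref{Uk bound} gives
\[
\|r_n(t)\|_{(s)}\le Ce^{(\kappa+\omega/2-n\mu+\eps)t}\cN_{s+n+1}.
\]
Add to $F_n$ the solution with right hand side $r_n$ given by Lemma \ref{from infinity}. The sum solves \eqref{system} and satisfies \eqref{remainder} for this $n$. By \eqref{Uk bound}, the solutions obtained from two values of $n$ differ by an element of $\cO(\kappa+\omega-n_0\mu)$, so they agree by Lemma \ref{from infinity}. The same argument gives uniqueness, and hence linearity. For $n<n_0$, combine \eqref{Uk bound} with the case $n=n_0$.
\end{proof}

\begin{lemma}\label{local}
The solution $U=\mathcal U[V,0]$ satisfies \eqref{equivalence} and the last assertion of Theorem \ref{main2}, with $\lambda'=\nu(\lambda)$. In particular, $V\mapsto\mathcal U[V,0]$ is injective.
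\end{lemma}

\begin{proof}
Suppose $\Psi V\in\cO_\Omega(\lambda)$. Write $U-F_n=\sum_{n\le k<n'}U_k+(U-F_{n'})$ with $n'$ large. Then \eqref{triangular} shows that $U-F_n\in\cO_\Omega(\lambda+\omega-n\mu)$ and $U-\Psi V\in\cO_\Omega(\nu(\lambda))$. In particular, $U\in\cO_\Omega(\lambda)$.

Conversely, suppose $U\in\cO_\Omega(\lambda)$. If $\Psi V\in\cO_\Omega(\gamma)$ for some $\gamma$, the first part gives
\[
\Psi V=U-(U-\Psi V)\in\cO_\Omega(\max\{\lambda,\nu(\gamma)\}).
\]
By \eqref{flow} we may start from $\gamma=\kappa_+$, and by \eqref{nu bounds} we reach $\Psi V\in\cO_\Omega(\lambda)$ in finitely many steps. If $U=0$, we can take $\Omega=\bM$ and $\lambda<\kappa_-$, so $V=0$ by Lemma \ref{range}.
\end{proof}

\subsection{Homeomorphism between initial data and asymptotic data}

It remains to show that every solution has asymptotic data. Let $\lambda_p=\nu^p(K)$ for $p\ge0$, and let $p_0$ be the last index with $\lambda_{p_0}\ge\kappa_-$.

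\begin{lemma}\label{onto}
If $U$ solves \eqref{system} with $f=0$, then $U=\mathcal U[V,0]$ for a smooth $V$ with $\|V\|_{(s)}\le C\|U(0)\|_{(s+p_0+3)}$.
\end{lemma}

\begin{proof}
Set $W_{-2}=W_{-1}=W_0=U$ and $\lambda_{-1}=K$. For $p\ge0$, define
\[
W_{p+1}:=\sum_iG_{i,\nu_i(\lambda_p)}\big[\chi_i(D_1W_p+D_2W_{p-1})\big].
\]
We have $\lambda_{p-1}-2\mu\le\lambda_p-\mu\le\nu_i(\lambda_p)\le\lambda_{p+1}$. Hence \eqref{forward}, \eqref{G bound} and induction show that the $W_p$ are well defined, and that for all $\eps>0$,
\begin{equation}\label{Wp}
\|W_p(t)\|_{(s)}\le Ce^{(\lambda_p+\eps)t}\|U(0)\|_{(s+p+2)},\qquad p\ge-1 .
\end{equation}
They satisfy $(\partial_t-A)W_p=D_1W_{p-1}+D_2W_{p-2}$ for $p\ge0$. The differences $\Delta_p=W_p-W_{p+1}$ satisfy the same recursion, with $\Delta_{-2}=\Delta_{-1}=0$.

We construct smooth functions $V_0,V_1,\dots$ on $\bM$ such that
\begin{equation}\label{Vp}
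\Delta_p=\sum_{q=0}^pU_{p-q}[V_q],\qquad\Psi V_p\in\cO(\lambda_p),\qquad\|V_p\|_{(s)}\le C\|U(0)\|_{(s+p+3)}.
\end{equation}
Suppose this has been done for all indices below $p$. By \eqref{recursion},
\[
(\partial_t-A)\sum_{q<p}U_{p-q}[V_q]=D_1\Delta_{p-1}+D_2\Delta_{p-2}=(\partial_t-A)\Delta_p .
\]
Thus $\Delta_p-\sum_{q<p}U_{p-q}[V_q]$ solves the model system, and equals $\Psi V_p$, where $V_p$ is its value at $t=0$. The bound on $V_p$ follows from \eqref{Wp} and \eqref{Uk bound}. Moreover, $\Delta_p\in\cO(\lambda_p)$, and $U_{p-q}[V_q]\in\cO(\nu^{p-q}(\lambda_q))=\cO(\lambda_p)$ by \eqref{triangular}. This proves \eqref{Vp}.

By Lemma \ref{range}, $V_p=0$ for $p>p_0$. Let $V=V_0+\dots+V_{p_0}$. For $n>p_0$,
\[
U=W_n+\sum_{p=0}^{n-1}\Delta_p=W_n+\sum_{q=0}^{p_0}F_{n-q}[V_q].
\]
Since $n$ is arbitrary, \eqref{Wp} and \eqref{remainder} show that $U-\mathcal U[V,0]\in\cO(\lambda)$ for every $\lambda$. By Lemma \ref{from infinity}, this difference vanishes.
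\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Part (a) of Theorem \ref{main1} is contained in Lemma \ref{terms}. Given a solution $U$, apply Lemma \ref{onto} to $U-\mathcal U[0,f]$. We obtain $U=\mathcal U[V,f]$, and \eqref{remainder} with $n=0$ gives
\[
\|V\|_{(s)}\le C\big(\|U(0)\|_{(s+p_0+3)}+\|f\|_{\kappa,s+p_0+n_0+5}\big).
\]
Inserting this into \eqref{remainder} proves \eqref{main estimate} with $\ell=p_0+2n_0+7$. The uniqueness of $V$ follows from Lemmas \ref{specify} and \ref{local}. If the spectra are finite, then $\omega=2\mu/N$ with $N$ arbitrary. Finally, Theorem \ref{main2} follows from Lemmas \ref{specify}, \ref{local} and \ref{onto}, with $\Phi_\infty V=\mathcal U[V,0](0)$.
\end{proof}

\begin{remark}\label{explicit}
The proof shows that $\Phi_\infty$ loses at most $n_0+2$ derivatives and $\Phi_\infty^{-1}$ at most $p_0+3$. If the spectra are finite, take $\kappa=\kappa_+$ and $N$ large. Then $\nu(\lambda)\le\lambda-\mu+\mu/N$, and the two losses are at most $\lfloor(K+\kappa_+)/\mu\rfloor+3$ and $\lfloor(K-\kappa_-)/\mu\rfloor+3$.
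\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\beta=\beta_{\rm rem}$. By Remark \ref{included} the equation is $\beta$-silent, and $A-A_\infty\in\cO(-\beta)$ for a constant matrix $A_\infty$. Moving $A-A_\infty$ into $D_1$ preserves the properties listed at the start of this section. So Theorem \ref{main2} holds with $\Psi=e^{A_\infty t}$. The space $E_\lambda$ is now the sum of the generalized eigenspaces of $A_\infty$ with real part at most $\lambda$.

We recall the definition of the data in \cite{FG}. Let $E^n$ be the sum of the generalized eigenspaces with real part in $(\kappa_+-n\beta,\kappa_+-(n-1)\beta]$. By \cite[Theorem 1.7]{FG}, each solution determines unique functions $V_{\infty,n}\in C^\infty(\bM,E^1\oplus\dots\oplus E^n)$ such that $U-F_{\infty,n}\in\cO(\kappa_+-n\beta)$, where $F_{\infty,0}=0$ and
\[
F_{\infty,n}(t)=e^{A_\infty t}V_{\infty,n}+\int_0^te^{A_\infty(t-\tau)}(D_1+D_2)F_{\infty,n-1}(\tau)\,d\tau .
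\]
They depend linearly on $U(0)$, with a finite loss of derivatives. The data in \cite{FG} are the finite sum over $n$ of the $E^n$ components of $V_{\infty,n}$. Denote this sum for $U=\mathcal U[V,0]$ by $\mathcal TV$. It suffices to show that $\mathcal T-I$ is nilpotent, since then $\Phi_\infty\mathcal T^{-1}$ is the required isomorphism.

Let $\lambda$ be the real part of an eigenvalue belonging to $E^n$, and let $V$ take values in $E_\lambda$. Then $U-e^{A_\infty t}V\in\cO(\lambda')$ for some $\lambda'<\lambda$. For $j<n$ we have $U\in\cO(\kappa_+-j\beta)$, so induction gives $V_{\infty,j}=0$ and $F_{\infty,j}=0$. It follows that
\[
e^{A_\infty t}(V_{\infty,n}-V)\in\cO(\max\{\lambda',\kappa_+-n\beta\}).
\]
Hence $V_{\infty,n}-V$ involves only eigenvalues with real part below $\lambda$, and $V_{\infty,n}$ takes values in $E^n$. The spaces $E^j$ with $j>n$ also involve only such eigenvalues, and therefore so does $\mathcal TV-V$. Thus $(\mathcal T-I)^{2m}=0$.
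\end{proof}

We close this section with two examples concerning the form of \eqref{main estimate}.

\begin{example}\label{crossing}
On $S^1$, consider the following variant of \cite[Example 4.9]{FG}:
\[
u_{tt}-e^{-2t}u_{\theta\theta}+\alpha(\theta)u_t+e^{-t}u_\theta=0,\qquad\alpha=1+\tfrac12\sin\theta .
\]
Take $\mu=1$, $\kappa=0$ and $\omega<1/2$. The first component of $U_0$ is $u_0=u_\infty+\tilde ve^{-\alpha t}$. That of $U_1$ is a decaying solution of $\ddot u_1+\alpha\dot u_1=-e^{-t}\partial_\theta u_0$. Solving this ODE, we find a smooth $v_\infty$ such that
\[
u-u_\infty-v_\infty e^{-\alpha t}-u_\infty'\,\frac{e^{-t}-e^{-\alpha t}}{\alpha-1}\in\cO(-3/2),
\]
where the fraction means $te^{-t}$ if $\alpha=1$. Suppose a model solution $c_1+c_2e^{-\alpha t}$ approximated $u$ up to $O((1+t)^Ne^{-t})$. Then $c_2=v_\infty-u_\infty'/(\alpha-1)$ wherever $\alpha<1$, which is unbounded if $u_\infty'(0)\ne0$. So $e^{\omega t}$ cannot be replaced by a power of $t$.
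\end{example}

\begin{example}\label{bessel}
For $u_{tt}=e^{-2t}u_{\theta\theta}$, take $\mu=1$, $\kappa=0$ and $\omega<1$. The $U_k$ with $k\ge1$ are then the unique decaying solutions of \eqref{recursion}. The data $V=(e^{ij\theta},0)$ give $u=J_0(je^{-t})e^{ij\theta}$. The first component of $F_n$ is obtained by replacing the Bessel function $J_0$ by its Taylor polynomial of degree $n-1$. Choose $r>0$ at which these two differ. At $t=\ln(j/r)$, the $L^2$ error is bounded below as $j\to\infty$, while $\|U(0)\|_{(s)}\le Cj^{s+1}$. Hence \eqref{main estimate} fails if $n+\ell$ is replaced by $n-2$.
\end{example}

\section{Optimality of the assumptions}\label{sec sharp}

\subsection{The spectral condition}

We let the growth rates of two components trade places infinitely often, in the spirit of Perron's examples for ODEs \cite{Per}. Whenever one component exceeds the other by a factor $e^{\mu t}$, a coupling of size $e^{-\mu t}$ passes one spatial derivative from the larger to the smaller. These derivatives accumulate.

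\begin{proof}[Proof of Theorem \ref{main3}]
Let $\rho(t)=\mu t\cos\ln\ln(t+3)$. Then $|\rho|\le\mu t$, $\limsup|\rho'|\le\mu$, and $\rho''$ is bounded. For $j\ge1$, let $T_j\in2\pi\ZZ$ be such that $[T_j,T_j+2\pi)$ contains $\exp\exp(j\pi)-3$. On this interval, $\rho(t)=(-1)^j\mu t+O(1)$, uniformly in $j$.

Choose a real $\varphi\in C_c^\infty((0,2\pi))$ with $\int\varphi\,dt=2$ and $\int\varphi\,e^{2it}dt=0$, such as the sum of a bump function and its translate by $\pi/2$. Let $N_j=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ for even $j$, and let $N_j$ be the transpose of this matrix for odd $j$. Set $B(t)=\sum_j\varphi(t-T_j)N_j$, and consider
\begin{equation}\label{z}
z_{tt}-e^{-2\mu t}z_{\theta\theta}+z=Bz_\theta .
\end{equation}
Let $c=\lambda+\mu/2$, $S=e^{ct}\diag(e^{-\rho/2},e^{\rho/2})$ and $H=\dot SS^{-1}$. For $u=Sz$, Equation \eqref{z} becomes
\[
u_{tt}-e^{-2\mu t}u_{\theta\theta}-2Hu_t-SBS^{-1}u_\theta+(I+H^2-\dot H)u=0 .
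\]
The matrices $H$ and $\dot H$ are bounded. Since $SN_jS^{-1}=e^{-(-1)^j\rho}N_j$, we have $\|SBS^{-1}\|\le Ce^{-\mu t}$. So this equation is $\mu$-silent. In terms of $z$, its model system is $\ddot z+z=0$. Hence, for all $t,\tau\ge0$,
\[
\|\Psi(t)\Psi(\tau)^{-1}\|\le C\|S(t)S(\tau)^{-1}\|\le C_\eps e^{c(t-\tau)+(\mu/2+\eps)|t-\tau|}.
\]
Taking $\Pi=I$ or $\Pi=0$, we conclude that $\Sigma\subset[\lambda,\lambda+\mu]$.

Fix an integer $n\ge1$, and consider solutions $z=e^{in\theta}y(t)$. The vector
\[
w=(y\cos t-\dot y\sin t,\ y\sin t+\dot y\cos t)\in\CC^2\otimes\CC^2
\]
satisfies
\[
\dot w=\big[Q\otimes(inB-n^2e^{-2\mu t}I)\big]w,\qquad
Q=\begin{pmatrix}-\sin t\cos t&-\sin^2t\\ \cos^2t&\sin t\cos t\end{pmatrix}.
\]
On $[T_j,T_{j+1}]$, the $L^1$ norm of $B$ is independent of $j$, while that of $e^{-2\mu t}$ tends to zero. As $N_j^2=0$, the propagator from $T_j$ to $T_{j+1}$ is therefore
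\[
I+n\,\Theta\otimes N_j+o(1),\qquad\Theta:=i\int\varphi\,Q\,dt=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
The matrix $\Theta$ is Hermitian with eigenvalues $\pm1$. So the propagator from $T_{2j}$ to $T_{2j+2}$ converges to a Hermitian matrix, which acts on the two eigenspaces of $\Theta\otimes I$ as
\[
\begin{pmatrix}1&0\\\pm n&1\end{pmatrix}\begin{pmatrix}1&\pm n\\0&1\end{pmatrix}=\begin{pmatrix}1&\pm n\\\pm n&1+n^2\end{pmatrix}.
\]
Its eigenvalues are $\Lambda_n$ and $\Lambda_n^{-1}$, where $\Lambda_n>1$ and $\Lambda_n+\Lambda_n^{-1}=2+n^2$. Let $w^+$ and $w^-$ be the corresponding components of $w$. For large $j$, the propagator preserves the cone $|w^-|\le|w^+|$, and on this cone it multiplies $|w^+|$ by $\Lambda_n+o(1)$. Starting in the cone at a late time, we obtain a smooth solution $z_n$ of \eqref{z} with
\[
\lim_{j\to\infty}|(z_n,\partial_tz_n)(T_{2j},\theta)|^{1/j}=\Lambda_n\qquad\text{for every }\theta .
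\]

The numbers $\Lambda_n$ increase strictly with $n$. So if $z$ is a non-trivial finite linear combination of the $z_n$, then $(z,z_t)(\cdot,\theta)$ is unbounded for every $\theta$. On the other hand, $|(z,z_t)|\le C\|S^{-1}\||U|\le Ce^{-\lambda t}|U|$. At every $\theta$, the vectors $U$ associated with the solutions $Sz_n$ are thus linearly independent modulo $O(e^{\lambda t})$. The last assertion follows from this, Theorem \ref{main1}, and the discussion preceding Theorem \ref{main3}.
\end{proof}

\subsection{Exponential decay}

\begin{proposition}\label{exponential}
Let $a(t)>0$ be smooth and non-increasing with $a(t)\to0$, and consider $u_{tt}-a(t)u_{\theta\theta}+u_t=0$ on $S^1$. Every $u_\infty\in C^\infty(S^1)$ is the $L^2$ limit of a smooth solution if and only if $a=O(e^{-2\mu t})$ for some $\mu>0$.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem \ref{main2} with $V=(u_\infty,0)$. For necessity, let $y$ be the $n$-th Fourier coefficient of a smooth solution, and set
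\[
\cE_n=|\dot y+y/2|^2+|y|^2/4+n^2a|y|^2 .
\]
Then $\dot{\cE}_n\le-|\dot y|^2-n^2a|y|^2$. So $\cE_n$ is non-increasing, and $\dot{\cE}_n\le-\cE_n/2$ up to the time $t_n=\inf\{t\ge0:n^2a(t)\le1\}$. Hence
\[
|\hat u_\infty(n)|^2\le4e^{-t_n/2}\cE_n(0)=o(e^{-t_n/2}).
\]
If $t_n/\ln n\to\infty$ along a subsequence, then the sum of $e^{-t_n/4}e^{in\theta}$ over this subsequence is smooth and violates this bound. Therefore $t_n\le C\ln n$ for $n\ge2$, so that $a(C\ln n)\le n^{-2}$. Since $a$ is monotone, it decays exponentially.
\end{proof}

\section{Tensor wave equations near Kasner-like singularities}\label{sec kasner}

The application in \cite{FG} concerns the electromagnetic potential on Kasner spacetimes. Its asymptotic expansion can now be obtained without symmetry, and for tensors of any type.

Let $g=-dT^2+\bar g_T$ on $(0,1]\times\bM$, with connection $\nabla^g$. Let $e_0=\partial_T$, and let $e_1,\dots,e_d$ be an orthonormal frame for $\bar g_T$ with $\nabla^g_{e_0}e_i=0$. Set $t=-\ln T$ and
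\[
\hat e_i=Te_i,\qquad k_{ij}=Tg(\nabla^g_{e_i}e_0,e_j),\qquad c_{ijl}=Tg(\nabla^g_{e_i}e_j,e_l).
\]

\begin{theorem}\label{kasner}
Assume that $\hat e_i,k_{ij},c_{ijl}\in\cO(0)$, that $|\hat e_i|\le Ce^{-\mu t}$ for some $\mu>0$, and that $k_{ij}$ and $c_{ijl}$ converge uniformly as $t\to\infty$. Then Theorems \ref{main1} and \ref{main2} apply, with $\omega$ arbitrarily small, to the frame components of solutions of $\Box_g\psi=0$, for tensor fields $\psi$ of any type.
\end{theorem}

\begin{proof}
On frame components, $\nabla^g_{e_0}$ acts as $\partial_T$, and $T\nabla^g_{e_i}$ acts as $\hat e_i+C_i$. The entries of the matrix $C_i$ are linear combinations of the $k_{ij}$ and $c_{ijl}$ with constant coefficients. Therefore
\[
-T^2\Box_g=\partial_t^2+(1-\tr k)\partial_t-\sum_i(\hat e_i+C_i)^2+\sum_{i,j}c_{iij}(\hat e_j+C_j).
\]
This has the form \eqref{pde} with $a=\sum_i\hat e_i\otimes\hat e_i$ and $Y=0$. The operator $X$ is a combination of the $\hat e_i$ with bounded coefficients, so \eqref{balance} holds. Since $\partial_t\hat e_i=-\hat e_i+\sum_jk_{ij}\hat e_j$, so does \eqref{silence}. Finally, $\hat e_i(C_i)\to0$ uniformly, so $\alpha$ and $\zeta$ converge uniformly. The spectra are finite by Proposition \ref{spectra}.
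\end{proof}

The same proof covers the Lorenz gauge equation $\Box_g\psi=\ric(\cdot,\psi^\sharp)$ for the electromagnetic potential, provided that the frame components of $T^2\ric$ belong to $\cO(0)$ and converge uniformly.

\begin{example}
Let $\vartheta_i$ be a frame on $\bM$ with dual frame $\vartheta^i$, and let $\bar g_T=\sum_iT^{2p_i}\vartheta^i\otimes\vartheta^i$ with smooth functions $p_i<1$. Assume that $p_i+p_j-p_l<1$ on the support of $\vartheta^l([\vartheta_i,\vartheta_j])$. For $e_i=T^{-p_i}\vartheta_i$, we have $k_{ij}=p_i\delta_{ij}$, and the $c_{ijl}$ tend to zero in every $C^k$ norm. So Theorem \ref{kasner} applies with $\mu=1-\max_{i,x}p_i(x)$. For one-forms, and $\sum_ip_i=1$, the limiting model system is
\[
\ddot\psi_0=\Big(\sum_ip_i^2\Big)\psi_0,\qquad\ddot\psi_i=p_i^2\psi_i .
\]
Its exponents $\pm p_i(x)$ and $\pm(\sum_ip_i(x)^2)^{1/2}$ are allowed to cross and resonate anywhere on $\bM$.
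\end{example}

\end{document}
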